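\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\allowdisplaybreaks
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\E}{{\mathbb E}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\cD}{{\mathcal D}}
\newcommand{\cF}{{\mathcal F}}
\newcommand{\cH}{{\mathcal H}}
\newcommand{\cL}{{\mathcal L}}
\newcommand{\cN}{{\mathcal N}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\cP}{{\mathcal P}}
\newcommand{\cT}{{\mathcal T}}
\newcommand{\ve}{\varepsilon}
\newcommand{\Uo}{\mathring{U}}

\title{Katzenberger's theorem and the small-mass limit\\
for fractional noise with $H<1/2$}
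\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A stochastic differential equation whose large drift forces the solution onto a manifold of equilibria reduces in the limit to an equation on that manifold. This is Katzenberger's theorem, which contains the small-mass limit of the Langevin equation with state-dependent friction. It requires the noise to be a semimartingale. We prove a counterpart for fractional Brownian motion with Hurst parameter $H<1/2$. The noise-induced drift now diverges like $\ve^{2H-1}$, and we compute it explicitly. If $H>1/4$ and this drift is subtracted, the solution converges to that of a rough differential equation on the manifold, with the optimal exponent $2H-1/2$. For weaker noise the limit is an ordinary differential equation or, at a critical strength when $H<1/4$, a Markov diffusion.
\end{abstract}

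\section{Introduction}

Let $F$ be a vector field on $\R^n$ with an attracting manifold $M$ of zeros, and let $(w_t)$ be a $d$-dimensional Brownian motion (BM). For $0<\ve\ll1$, the stochastic differential equation (SDE)
\[
dZ^\ve_t=\ve^{-1}F(Z^\ve_t)dt+V_0(Z^\ve_t)dt+\sum_{i=1}^dV_i(Z^\ve_t)\circ dw^i_t
\]
is a slow-fast system: the motion across $M$ is fast and the motion along $M$ is slow. Let $\Phi(z)\in M$ be the point to which the flow of $F$ carries $z$. By a theorem of Katzenberger \cite{kat} (see also \cite{fn}), $Z^\ve$ converges to the solution of the It\^o SDE
\begin{equation}\label{eq.kat}
dX_t=\Bigl(V_0\Phi+\frac12\sum_{i=1}^dV_iV_i\Phi\Bigr)(X_t)dt+\sum_{i=1}^dV_i\Phi(X_t)dw^i_t
\end{equation}
on $M$. The theorem is a standard tool in population biology \cite{pr} and in the study of stochastic gradient descent \cite{lwa}. It also covers the small-mass, or Smoluchowski--Kramers, limit of the Langevin equation
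\[
\ve\ddot q=f(q)-\gamma(q)\dot q+\sigma(q)\dot w .
\]
For a general friction matrix $\gamma(q)$, the noise-induced drift in this limit was computed by Hottovy, McDaniel, Volpe and Wehr \cite{hmvw}.

These results rely on semimartingale calculus. Much less is known when $w$ is replaced by a fractional BM (fBM) with Hurst parameter $H$. The small-mass limit with constant friction was studied by Boufoussi and Tudor \cite{bt} and by Son \cite{son}. Yu and Zha \cite{yz} recently treated scalar multiplicative noise with $H>1/2$. Their error is essentially of order $\ve^{2H-1}$, and they list the range $H<1/2$ as an open problem \cite[Section 7.3]{yz}. The work closest to ours is that of Luongo and Triggiano \cite{lt} on a slow-fast Navier--Stokes system with linear damping and additive noise. For $1/3<H<1/2$ they find an extra drift when the noise is weakened by the factor $\ve^{1/2-H}$. At full strength they identify a term of order $\ve^{2H-1}$ as the obstruction, and they obtain a rough limit when that term vanishes. To our knowledge, no version of \cite{kat} or \cite{hmvw} has been proved for $H<1/2$.

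In this paper we prove such a version. We give the noise the strength $\ve^{\beta-H}$ and show that it induces the drift $\ve^{2\beta-1}S$, where $S$ is an explicit vector field involving the fractional power $(-DF)^{1-2H}$. After this drift is subtracted, the limit on $M$ is a rough differential equation (RDE) if $\beta=H>1/4$, an ordinary differential equation if $\beta>H\vee(1/4)$, and a diffusion if $\beta=1/4>H$.

Each of these phenomena has a relative in the literature. Divergent counterterms for other approximations of fBM appear in \cite{bcf}. The formula for $S$ resembles the generator found by Hairer and Li \cite{hl} for fBM in a fast Markovian environment. The diffusion limit is an instance of the variance blow-up which Hairer \cite{hai} described for equations driven by mollified fBM. There the new noise acts along Lie brackets, whereas here it can be present even when $d=1$.

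Our proof expands the flow in powers of the noise strength and regards the coefficients as operators on test functions, in the spirit of \cite{bg}. They satisfy Chen's relation, so we can estimate them by bisection, as in Lyons' extension theorem \cite{lyo} and in the sewing lemmas of \cite{gt,le}. The probabilistic input is that centred polynomials of fBM on disjoint intervals are almost orthogonal when $H<1/2$. For $H>1/4$ the discrepancy between the system and its limit scales like an additional Brownian component. Since $2H+1/2>1$, its interaction with two or more fractional components requires no cancellation. This counting is the one used by Inahama \cite[Section 4]{ina}, following Gyurk\'o \cite{gyu}, to lift a level 3 rough path jointly with BM. Finally we divide time into short blocks, as in Khas'minski\u{\i}'s method \cite{kha}.

Section \ref{sec.main} contains the assumptions, the main theorem (Theorem \ref{thm.main}) and its application to the Langevin equation. Section \ref{sec.exp} sets up the expansion and identifies $S$. Section \ref{sec.long}, the core of the paper, estimates the coefficients on long intervals. In Section \ref{sec.limit} we pass to the limit.

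\bigskip\noindent
{\bf Notation:} The letters $C$ and $c$ denote positive constants which may change from line to line. The identity map of $\R^n$ is $\iota$. A vector field $V$ is identified with the operator $f\mapsto Df\,V$, and operators act componentwise on vector-valued functions.

\begin{itemize}
\item
$B=(B^1,\dots,B^d)$ is a standard fBM with $0<H<1/2$, and $B_{s,t}=B_t-B_s$. Its completed filtration is $\{\cF_t\}$, and $\E_s=\E[\,\cdot\,|\cF_s]$.

\item
$\cP_k(I)$ is the $L^2$-closure of the polynomials of degree at most $k$ in the increments of $B$ on an interval $I$. It is closed under convergence in probability. On it, this convergence is equivalent to $L^2$-convergence, and $\|\xi\|_{L^p}\le C_{k,p}\|\xi\|_{L^2}$ for $p<\infty$ (see \cite[Chapters 5 and 6]{jan}).

\item
If $H>1/4$, we fix $\alpha\in(1/4,H)$. The dyadic piecewise linear approximations of $B$ converge to an $\alpha$-H\"older geometric rough path (RP), whose homogeneous norm on a compact interval has all moments \cite[Chapter 15]{fv}. RDEs are driven by this RP.

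\item
We use two facts on RDEs with $C^\infty_{\rm b}$ vector fields. The flow is smooth in the starting point, and its derivatives are continuous in the RP and bounded on bounded sets of RPs \cite[Section 11.2]{fv}. If the RP has norm at most $R$, the step-$N$ Euler approximation ($N\ge4$) on an interval of length $h$ has error at most $C(Rh^\alpha)^{N+1}$ \cite[Corollary 10.15]{fv}.
\end{itemize}

\section{Assumptions and main result}\label{sec.main}

We impose the following conditions.

\medskip\noindent
${\bf (H1)}$~$F,V_0,V_1,\dots,V_d$ are $C^\infty$ vector fields on $\R^n$.

\medskip\noindent
${\bf (H2)}$~$M$ is a smooth $m$-dimensional submanifold and a closed subset of $\R^n$, and $F=0$ on $M$. For every $x\in M$, the matrix $A(x):=DF(x)$ has $n-m$ eigenvalues with negative real part, counted with multiplicity.

\medskip\noindent
${\bf (A)}$~Either $H>1/4$, or $[V_i,V_j]=0$ for all $1\le i,j\le d$.

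\medskip

Condition ${\bf (A)}$ serves to give a meaning to the equations. When $H\le1/4$ they are understood through the Doss--Sussmann transformation \cite{sus}. In either case there is a unique solution up to explosion, and it is the limit of the solutions driven by the piecewise linear approximations of $B$.

Let $(\phi_t)$ be the flow of $F$. Let $\cD$ be the set of those $z$ for which $\Phi(z):=\lim_{t\to\infty}\phi_t(z)$ exists and belongs to $M$. By Lemma \ref{lem.flow} below, $\cD$ is open and $\Phi$ is smooth. For $x\in M$, the matrix $P(x):=D\Phi(x)$ is the projection onto $T_xM$ along the stable subspace of $A(x)$. Put $c_H=H\Gamma(2H)$ and
\begin{equation}\label{def.power}
(-A)^{1-2H}:=-\frac1{\Gamma(2H)}\int_0^\infty r^{2H-1}Ae^{rA}dr .
\end{equation}
This matrix vanishes on $T_xM$ and is the usual fractional power on $\ker P$. The noise-induced drift is
\begin{equation}\label{def.S}
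S(x):=c_H\sum_{i=1}^dD(V_i\Phi)(x)\,(-A(x))^{1-2H}\,V_i(x),\qquad x\in M.
\end{equation}
It is smooth and tangent to $M$. Indeed, $\Phi\circ\Phi=\Phi$ gives $V_i\Phi=D\Phi(\Phi)V_i\Phi$, and differentiation along $v\in\ker P$ gives $D(V_i\Phi)v=PD(V_i\Phi)v$. We fix a smooth vector field $\tilde S$ on $\R^n$ with $P\tilde S=S$ on $M$, for instance an extension of $S$.

Set $\beta_0=H\vee(1/4)$ and let $\beta\in[\beta_0,1/2]$. Our system is
\begin{equation}\label{eq.main}
dZ^\ve_t=\ve^{-1}F(Z^\ve_t)dt+(V_0-\ve^{2\beta-1}\tilde S)(Z^\ve_t)dt
+\ve^{\beta-H}\sum_{i=1}^dV_i(Z^\ve_t)dB^i_t .
\end{equation}
The starting point is deterministic and satisfies $Z^\ve_0=z_*+O(\ve)$ for some $z_*\in\cD$. We put $x_*=\Phi(z_*)$ and remove the initial layer by setting
\[
\hat Z^\ve_t=Z^\ve_t-\phi_{t/\ve}(Z^\ve_0)+\Phi(Z^\ve_0).
\]
Thus $\hat Z^\ve=Z^\ve$ when $Z^\ve_0\in M$.

For $H<1/4$ we need two more coefficients. Solve $dz=(F-\delta^2\tilde S)(z)dt+\delta\sum_iV_i(z)dB^i$ from $x\in M$, and let $\xi^k_{0,L}(x)$ be the coefficient of $\delta^k$ in the Taylor expansion of $\Phi(z_L)$. Set
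\begin{equation}\label{def.ab}
a=\lim_{L\to\infty}\frac1L\E[\xi^2_{0,L}\otimes\xi^2_{0,L}],\qquad
b=\lim_{L\to\infty}\frac1L\E[\xi^4_{0,L}],\qquad
\cL_0=\frac12\sum_{j,k}a_{jk}\partial_j\partial_k+\sum_jb_j\partial_j,
\end{equation}
where $L$ runs through the powers of $2$. By Proposition \ref{prop.low}, the limits exist and are smooth, and $\cL_0$ is a differential operator on $M$. A smooth nonnegative definite matrix has a locally Lipschitz square root \cite[Section 5.2]{sv}. Hence $\cL_0+PV_0$ generates a unique diffusion on $M$ up to explosion.

\begin{theorem}\label{thm.main}
Assume ${\bf (A)}$, ${\bf (H1)}$ and ${\bf (H2)}$. In each case below, suppose that the $M$-valued process $X$ starts at $x_*$ and almost surely exists on $[0,T]$. Then the probability that $Z^\ve$ exists on $[0,T]$ tends to $1$ as $\ve\searrow0$, and the following hold.
\begin{enumerate}
\item[{\rm (1)}] Let $\beta=H>1/4$ and let $X$ solve the RDE
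\[
dX_t=PV_0(X_t)dt+\sum_{i=1}^dPV_i(X_t)dB^i_t .
\]
For every $r<2H-1/2$, we have $\ve^{-r}\sup_{t\le T}|\hat Z^\ve_t-X_t|\to0$ in probability.

\item[{\rm (2)}] Let $\beta>\beta_0$ and let $X$ solve $\dot X=PV_0(X)$. Then $\sup_{t\le T}|\hat Z^\ve_t-X_t|\to0$ in probability.

\item[{\rm (3)}] Let $\beta=1/4>H$ and let $X$ be the diffusion generated by $\cL_0+PV_0$. Then $\hat Z^\ve\to X$ in law in $C([0,T],\R^n)$.
\end{enumerate}
\end{theorem}

\begin{remark}
The counterterm cannot be omitted. Let $Z^\ve$ solve $dZ=\ve^{-1}F(Z)dt+\sum_iV_i(Z)dB^i$ from $x_*\in M$. By self-similarity, $t\mapsto Z^\ve_{\ve^{1-2H}t}$ solves \eqref{eq.main} with $\beta=1/2$, $V_0=\tilde S$ and the small parameter $\ve^{2H}$. By (2), $Z^\ve$ therefore follows the flow of $S$ on the vanishing time scale $\ve^{1-2H}$. Note also that formally putting $H=1/2$ in \eqref{def.S} gives $S+\frac12\sum_iD(V_i\Phi)PV_i=\frac12\sum_iV_iV_i\Phi$, in agreement with \eqref{eq.kat}.
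\end{remark}

We apply the theorem to the Langevin equation on $\R^m$. Let $f$, $\gamma$ and $\sigma=(\sigma_1,\dots,\sigma_d)$ be smooth, and suppose that all eigenvalues of $\gamma(q)$ have positive real part. Let $\Sigma(q)$ be the solution of the Lyapunov equation
\begin{equation}\label{eq.lyap}
\gamma\Sigma+\Sigma\gamma^\top=c_H\bigl(\gamma^{1-2H}\sigma\sigma^\top+\sigma\sigma^\top(\gamma^\top)^{1-2H}\bigr).
\end{equation}
With $\{e_j\}$ the standard basis of $\R^m$, set
\begin{equation}\label{def.SK}
S=\sum_{j,k=1}^m\Sigma_{jk}\,\partial_k(\gamma^{-1})e_j-c_H\sum_{i=1}^dD(\gamma^{-1}\sigma_i)\,\gamma^{-2H}\sigma_i .
\end{equation}
For $m=d=1$ this reduces to $S=-c_H\gamma^{-1-2H}\sigma\sigma'$.

\begin{corollary}\label{cor.SK}
Let $0<H<1/2$ and let $q^\ve$ solve
\[
\ve\ddot q=f(q)-\gamma(q)\dot q-\ve^{2\beta-1}\gamma(q)S(q)+\ve^{\beta-H}\sigma(q)\dot B
\]
with fixed initial position and velocity. Then Theorem \ref{thm.main} holds with $q^\ve$, $\R^m$, $\gamma^{-1}f$ and $\gamma^{-1}\sigma_i$ in place of $\hat Z^\ve$, $M$, $PV_0$ and $PV_i$.
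\end{corollary}

\begin{proof}
In the variables $(q,p)=(q,\ve\dot q)$ this is \eqref{eq.main} with $M=\{p=0\}$ and
\[
F=(p,-\gamma p),\qquad V_0=(0,f),\qquad V_i=(0,\sigma_i),\qquad \tilde S=(0,\gamma S).
\]
The $V_i$ commute, ${\bf (H2)}$ holds, $P(u,p)=(u+\gamma^{-1}p,0)$, and the initial layer is $O(\ve)$. It remains to evaluate \eqref{def.S}.

The $q$-component of $\Phi$ is $q+\gamma^{-1}p+\frac12\Psi(p,p)+O(|p|^3)$ for a symmetric bilinear map $\Psi=\Psi_q$. The quadratic terms in $F\Phi=0$ give $\Psi(\gamma p,p)=\sum_kp_k\partial_k(\gamma^{-1})p$. Moreover, $(-A)^{1-2H}V_i=(-\gamma^{-2H}\sigma_i,\gamma^{1-2H}\sigma_i)$. Hence the $q$-component of \eqref{def.S} is
\[
c_H\sum_i\Psi(\gamma^{1-2H}\sigma_i,\sigma_i)-c_H\sum_iD(\gamma^{-1}\sigma_i)\gamma^{-2H}\sigma_i .
\]
By \eqref{eq.lyap} and the symmetry of $\Psi$, the first term equals $\sum_{j,k}\Sigma_{jk}\Psi(\gamma e_j,e_k)$. Since $\Sigma$ is symmetric, this is the first term of \eqref{def.SK}.
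\end{proof}

\begin{example}\label{ex.sharp}
The exponents in Theorem \ref{thm.main} are optimal. In Corollary \ref{cor.SK} take $m=2$, $d=1$, $\gamma={\rm Id}$, $f=0$ and $\sigma(q)=(1,q_1)$, and start at rest at the origin. Then $S=(0,-c_H)$. Put $B'_u=\ve^{-H}B_{\ve u}$ and let $dv=-v\,du+dB'$ with $v_0=0$. A direct calculation gives $q_1(\ve u)=\ve^\beta(B'_u-v_u)$ and
\[
(q_2+p_2)(\ve u)=\frac{\ve^{2\beta}}2\bigl((B'_u)^2-v_u^2\bigr)-\ve^{2\beta}\int_0^u(v_s^2-c_H)ds .
\]
Up to an exponentially small term, $v$ is a stationary Gaussian process with variance $c_H$ and square integrable covariance \cite{ckm}. By the Breuer--Major theorem \cite{bm}, the integral divided by $\sqrt u$ has a nondegenerate Gaussian limit. For $u=t/\ve$ the last term thus has exact order $\ve^{2\beta-1/2}$. Consequently (1) fails for $r=2H-1/2$, the limit in (3) is random, and there is no limit if $H\le\beta<1/4$.
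\end{example}

\begin{example}
Let $F=-\nabla g$ and $V_i=e_i$ for $1\le i\le n$, and let $M$ be a manifold of local minima of $g$ satisfying ${\bf (H2)}$. Let $v$ be an eigenvector of the Hessian $\nabla^2g$ with eigenvalue $\lambda>0$. Differentiating $D\Phi\,\nabla g=0$ twice along $v$ gives $2\lambda D^2\Phi(v,v)=-P\nabla(D^2g(v,v))$ on $M$. Summing over an orthonormal eigenbasis, we find
\[
S=-\frac{c_H}{2(1-2H)}\,\nabla_M\,{\rm Trace}\bigl[(\nabla^2g)^{1-2H}\bigr].
\]
Thus fractional noise moves a gradient flow towards flat minima. As $H\searrow0$ the potential becomes a multiple of the trace of the Hessian, which is the regularizer found in \cite{orv} for anticorrelated noise in discrete time.
\end{example}

\begin{remark}
The theorem covers all $(H,\beta)$ with $\beta_0\le\beta\le1/2$ except the point $H=\beta=1/4$, which we do not treat. In view of \cite{hai}, logarithmic corrections should be expected there in general. We have not tried to minimize the smoothness of the coefficients.
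\end{remark}

\section{Expansion of the flow}\label{sec.exp}

\subsection{The unperturbed flow}

The smoothness of $\Phi$ is classical \cite{fal,kat}. We include a proof since we also need a rate for the derivatives. For a compact set $K\subset\cD$, let $\|f\|_{r,K}$ be the supremum over $K$ of the partial derivatives of $f$ of order at most $r$.

\begin{lemma}\label{lem.flow}
The set $\cD$ is open and $\Phi$ is smooth. For every compact $K\subset\cD$, the set $\bigcup_{t\ge0}\phi_t(K)$ is relatively compact in $\cD$, and for every $r$ there are $C,c>0$ such that
\[
\|\phi_t-\Phi\|_{r,K}+\|F\circ\phi_t\|_{r,K}\le Ce^{-ct},\qquad t\ge0 .
\]
\end{lemma}

\begin{proof}
For $x\in M$, $A(x)$ vanishes on $T_xM$. By ${\bf (H2)}$, $e^{tA(x)}$ converges, locally uniformly in $x$, to the projection $P(x)$ onto $T_xM$ along the stable subspace. Fix a point of $M$ and choose $t_0$ such that $|e^{t_0A}-P|\le1/4$ near it. Let $z$ be close to this point, let $x\in M$ be nearest to $z$, and put $\rho=|z-x|$. Then
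\[
\phi_{t_0}(z)=x+e^{t_0A(x)}(z-x)+O(\rho^2),
\]
while $x+P(x)(z-x)$ is within $O(\rho^2)$ of $M$. Hence ${\rm dist}(\phi_{t_0}(z),M)\le\rho/2$. Also $|\phi_t(z)-z|\le C\rho$ for $t\le t_0$. By iteration, all trajectories starting near our point converge to points of $M$ at a uniform exponential rate. Continuous dependence on the starting point now gives the openness of $\cD$, the estimate for $r=0$, and the relative compactness.

Next, $DF(\phi_t(z))=A(\Phi(z))+O(e^{-ct})$. By Gronwall's lemma, the fundamental matrix of the linearized equation from time $s$ to time $t$ is bounded for $0\le s\le t$ and $z\in K$. By variation of constants and induction on $r$, each $\|\phi_t\|_{r,K}$ grows at most polynomially in $t$. Interpolating with the case $r=0$ on a larger compact set, we get $\|F\circ\phi_t\|_{r,K}\le Ce^{-ct}$. Integration in $t$ finishes the proof, and shows that $D\Phi=\lim_te^{tA}=P$ on $M$.
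\end{proof}

\begin{definition}
A random operator is a random continuous linear map of $C^\infty(\cD)$ into itself. Consider random operators $R$ and positive numbers $\lambda$ indexed by the same set. We write $R=\cO(\lambda)$ if for every $(r,K)$ there is $(r',K')$ such that
\[
\bigl\|\sup\{\|Rf\|_{r,K}:\|f\|_{r',K'}\le1\}\bigr\|_{L^p}\le C_p\lambda,\qquad p<\infty,
\]
where $r'$, $K'$ and $C_p$ do not depend on the index. For random functions, $\cO(\lambda)$ means the same bound for each seminorm. The symbol $\cO(L^{\rho+})$ means $\cO(L^{\rho+\eta})$ for every $\eta>0$. We call $R$ \emph{$k$-local on $I$} if $Rf(z)\in\cP_k(I)$ for all $f$ and $z$.
\end{definition}

By H\"older's inequality, $\cO(\lambda)\cO(\lambda')=\cO(\lambda\lambda')$. By Jensen's inequality, $\E$ and $\E_s$ preserve these bounds. Define
\[
\cT_tf=f\circ\phi_t,\qquad \Pi f=f\circ\Phi,\qquad \bar V_i=\Pi V_i\Pi\quad(0\le i\le d).
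\]
Then $\cT_t\Pi=\Pi\cT_t=\Pi^2=\Pi$, and on $M$ the operator $\bar V_i$ is the vector field $PV_i$. Since $\dot\cT_tf=Df(\phi_t)F(\phi_t)$, Lemma \ref{lem.flow} yields
\begin{equation}\label{eq.gap}
\dot\cT_t=\cO((1+t)^{-4}),\qquad \cT_t-\Pi=\cO((1+t)^{-3}).
\end{equation}

\subsection{Taylor coefficients}

The process $z_t=Z^\ve_{\ve t}$ solves
\begin{equation}\label{eq.fast}
dz_t=F(z_t)dt+\delta\sum_{i=1}^dV_i(z_t)dB^i_t+\delta^2(\mu V_0-\tilde S)(z_t)dt,
\end{equation}
where $\delta=\ve^\beta$, $\mu=\ve^{1-2\beta}$, and the fBM $\ve^{-H}B_{\ve t}$ has been renamed $B_t$. Until the end of Section \ref{sec.long} we regard $\delta\in\R$ and $\mu\in[0,1]$ as independent parameters, and all estimates are uniform in $\mu$. Let $\psi^\delta_{s,t}$ be the flow of \eqref{eq.fast}.

If $H>1/4$, let $\cN_j$ be one plus the homogeneous RP norm of $B$ on $[j,j+1]$. Otherwise let $\cN_j=1+\sup_{j\le t\le j+1}|B_{j,t}|$. These variables are identically distributed and have all moments.

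\begin{lemma}\label{lem.step}
For every compact $K\subset\cD$ there are $c>0$ and a compact $K'\subset\cD$ with the following property. If $|\delta|\cN_j\le c$, $z\in K$ and $t\in[j,j+1]$, then $\psi^\delta_{j,t}(z)$ exists, belongs to $K'$ and is smooth in $(\delta,z)$. Moreover, $\|\partial_\delta^k\psi^\delta_{j,t}\|_{r,K}\le C_{k,r}\cN_j^k$ for all $k$ and $r$.
\end{lemma}

\begin{proof}
Put $\lambda=\delta\cN_j$ and $\tilde B_t=B_{j,t}/\cN_j$. Then \eqref{eq.fast} has a driver $\tilde B$ of norm at most one, and its coefficients are smooth in the bounded parameters $\lambda,\cN_j^{-1},\mu$. It suffices to bound the derivatives in $(\lambda,z)$ by constants.

If $H>1/4$, cut off the vector fields outside a neighbourhood of $\bigcup_{t\le1}\phi_t(K)$ and add the parameters to the state variables. The derivatives of the resulting flow are bounded. In particular the solution is within $C|\lambda|$ of $\phi_{t-j}(z)$, so the cut-off has no effect for small $\lambda$.

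If the $V_i$ commute, let $E_y$ be the time-one map of $\sum_iy_iV_i$ for small $y\in\R^d$. The solution is $E_{\lambda\tilde B_t}(\tilde z_t)$, where $\tilde z$ solves the ordinary differential equation whose vector field is the pull-back of the drift by $E_{\lambda\tilde B_t}$. The claim follows from smooth dependence on parameters.
\end{proof}

For integers $0\le s\le t$, define random operators by
\[
U^k_{s,t}f(z)=\frac1{k!}\partial_\delta^k\big|_{\delta=0}f(\psi^\delta_{s,t}(z)).
\]
We write $\Uo^k_{s,t}$ for the same operators with $\mu=0$. Then $U^0_{s,t}=\cT_{t-s}$, and $U^k_{j,j+1}=\cO(1)$ by Lemma \ref{lem.step}. The flow property gives Chen's relation
\begin{equation}\label{eq.chen}
U^k_{s,t}=\sum_{l=0}^kU^l_{s,u}U^{k-l}_{u,t},\qquad s\le u\le t.
\end{equation}

Consider words $w=w_1\cdots w_l$ in the letters $0,\dots,d$. The letter $0$ has weight two, the others have weight one, and $\|w\|$ is the total weight. Put $B^0_u=u$, $G_0=\mu V_0-\tilde S$ and $G_i=V_i$ for $i\ge1$. When $B$ is replaced by a piecewise linear approximation, iteration of Duhamel's formula gives
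\begin{equation}\label{eq.duh}
U^k_{s,t}=\sum_{\|w\|=k}\int_{s<u_1<\dots<u_l<t}\cT_{u_1-s}G_{w_1}\cT_{u_2-u_1}\cdots G_{w_l}\cT_{t-u_l}\,dB^{w_1}_{u_1}\cdots dB^{w_l}_{u_l}.
\end{equation}
Passing to the limit, we see that $U^k_{s,t}$ is $k$-local on $[s,t]$ and is a polynomial in $\mu$ of degree at most $k/2$. Since $-B$ has the law of $B$, we also get
\begin{equation}\label{eq.odd}
\E U^k_{s,t}=0\qquad\text{for odd }k.
\end{equation}

In the next lemma and in Section \ref{sec.long}, $s<t$ are integers and $L=t-s$.

\begin{lemma}\label{lem.12}
We have $U^1_{s,t}=\Uo^1_{s,t}$ and
\begin{align}
U^1_{s,t}&=\sum_{i=1}^dB^i_{s,t}\bar V_i+\cO(1),\label{eq.U1}\\
U^2_{s,t}-\Uo^2_{s,t}&=\mu L\bar V_0+\cO(\mu),\label{eq.U2mu}\\
\E[\Pi U^2_{s,t}\Pi]&=\frac12L^{2H}\sum_{i=1}^d\bar V_i^2+\mu L\bar V_0+\cO(1).\label{eq.mean}
\end{align}
\end{lemma}

\begin{proof}
The first equality is clear from \eqref{eq.duh}. By \eqref{eq.gap}, the operator $\cT_{u-s}V_i\cT_{t-u}-\bar V_i$ and its derivative in $u$ are $\cO((1+u-s)^{-3}+(1+t-u)^{-3})$. For $i=0$ this gives \eqref{eq.U2mu}. For $i\ge1$, integration by parts on each unit interval gives \eqref{eq.U1}.

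For the approximations, \eqref{eq.duh} reads
\[
\Pi U^2_{s,t}\Pi=\sum_{i,j=1}^d\iint_{s<u<v<t}\Pi V_i\cT_{v-u}V_j\Pi\,dB^i_udB^j_v+\mu L\bar V_0-L\,\Pi\tilde S\Pi .
\]
The terms with $i\ne j$ have mean zero. For $i=j$, two integrations by parts turn the double integral into a quadratic form in $B^i$ which is continuous for the uniform norm. We may therefore compute the mean of its limit by mollifying $B^i$. The derivative of the mollified process has covariance $\varrho''(v-u)$, where $\varrho$ is an even mollification of $|r|^{2H}/2$. Since $\varrho'(0)=0$,
\[
\int_0^L(L-r)\cT_r\,\varrho''(r)dr=\int_0^L\{\cT_r-(L-r)\dot\cT_r\}\varrho'(r)dr .
\]
When the mollification is removed, $\varrho'(r)\to Hr^{2H-1}$ in $L^1(0,L)$. By \eqref{eq.gap} the limit of the right hand side is
\[
\frac12L^{2H}\Pi-LH\int_0^\infty r^{2H-1}\dot\cT_rdr+\cO(1).
\]
Hence \eqref{eq.mean} reduces to the identity
\begin{equation}\label{eq.idS}
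-H\sum_{i=1}^d\int_0^\infty r^{2H-1}\,\Pi V_i\dot\cT_rV_i\Pi\,dr=\Pi\tilde S\Pi .
\end{equation}
To check it, put $g=V_i\Pi f=Df(\Phi)V_i\Phi$. On $M$ we have $D\phi_r=e^{rA}$ and $PA=0$, so that
\[
V_i\dot\cT_rg=Dg\,Ae^{rA}V_i=Df\,D(V_i\Phi)\,Ae^{rA}V_i .
\]
By \eqref{def.power} and \eqref{def.S}, the left hand side of \eqref{eq.idS} sends $f$ to $(Df\,S)\circ\Phi$. So does the right hand side, because $P\tilde S=S$.
\end{proof}

\section{Estimates on long intervals}\label{sec.long}

\subsection{Almost orthogonality}

\begin{lemma}\label{lem.orth}
Let $I_j=[u_j,v_j]\subset[s,\infty)$, $1\le j\le J$, be intervals with disjoint interiors, and let $\xi_j\in\cP_k(I_j)$ have mean zero. Put $\omega_j=\{(v_j-u_j)/(v_j-s)\}^{1-2H}$. Then
\[
\Bigl\|\sum_j\xi_j\Bigr\|_{L^2}^2\le2^k\sum_j\|\xi_j\|_{L^2}^2,\qquad
\Bigl\|\E_s\sum_j\xi_j\Bigr\|_{L^2}^2\le\sum_j\omega_j\|\xi_j\|_{L^2}^2 .
\]
\end{lemma}

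\begin{proof}
For an $\R^d$-valued step function $g$ supported in $[0,\infty)$, let $\|g\|$ be the $L^2$-norm of $\int g\cdot dB$. Then
\begin{equation}\label{eq.gag}
\|g\|^2=\frac{H(1-2H)}2\iint_{\R^2}\frac{|g(u)-g(v)|^2}{|u-v|^{2-2H}}\,du\,dv .
\end{equation}
This is a direct calculation for indicators of intervals, and the general case follows by polarization. Let $g=\sum_jg_j$ with $g_j$ supported in $I_j$. For almost every $(u,v)$, at most two of the differences $g_j(u)-g_j(v)$ are nonzero. Hence
\begin{equation}\label{eq.o1}
\|g\|^2\le2\sum_j\|g_j\|^2 .
\end{equation}

Write $[g]_x^2=H\int|g(u)|^2|u-x|^{2H-1}du$. For a step function $g'$ vanishing on one side of $x$, we have $[g']_x\le\|g'\|$. To see this, keep in \eqref{eq.gag} only the pairs separated by $x$. On $I_j$ we have $(u-s)^{2H-1}\le\omega_j(u-u_j)^{2H-1}$, and therefore $[g]_s^2\le\sum_j\omega_j\|g_j\|^2$. If $g'$ is supported in $[0,s]$, then \eqref{eq.gag} and Schwarz' inequality give
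\begin{equation}\label{eq.o2}
|\langle g',g\rangle|\le H(1-2H)\iint_{u<s<v}\frac{|g'(u)||g(v)|}{(v-u)^{2-2H}}\,du\,dv
\le[g']_s[g]_s\le\|g'\|\Bigl(\sum_j\omega_j\|g_j\|^2\Bigr)^{1/2}.
\end{equation}

Let $\cH(I)$ be the completion of the step functions supported in $I$. Let $\mathsf s$ be the summation map from the orthogonal direct sum $\bigoplus_j\cH(I_j)$ to $\cH([0,\infty))$, and let $\pi$ be the orthogonal projection onto $\cH([0,s])$. By \eqref{eq.o1}, $\|\mathsf s\|^2\le2$. By \eqref{eq.o2}, $\|\pi\mathsf s\|\le1$ if the squared norm of the $j$th summand is multiplied by $\omega_j$.

For $1\le l\le k$, the component of $\xi_j$ in the $l$th Wiener chaos has a kernel in $\cH(I_j)^{\otimes l}$. These kernels are mutually orthogonal in $(\bigoplus_j\cH(I_j))^{\otimes l}$. Applying $\mathsf s^{\otimes l}$ and $(\pi\mathsf s)^{\otimes l}$ to their sum gives the kernels of $\sum_j\xi_j$ and $\E_s\sum_j\xi_j$, respectively. Since $2^l\le2^k$ and $\omega_j^l\le\omega_j$, summation over $l$ proves the lemma.
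\end{proof}

\begin{lemma}\label{lem.oporth}
Let $I_1,\dots,I_J\subset[s,\infty)$ have disjoint interiors and lengths in $[\ell,2\ell]$. Suppose that $R_j$ is $k$-local on $I_j$ and $R_j=\cO(\lambda)$. Then
\[
\sum_j(R_j-\E R_j)=\cO(J^{1/2}\lambda),\qquad
\sum_j(\E_sR_j-\E R_j)=\cO(J^H\lambda).
\]
\end{lemma}

\begin{proof}
Order the intervals from left to right. Then $\omega_j\le(2/j)^{1-2H}$, so that $\sum_j\omega_j\le CJ^{2H}$. Let $R$ be either of the two sums and let $\lambda'$ be the claimed bound. Fix $(r,K)$. For a deterministic $f$, apply Lemma \ref{lem.orth} to each derivative of $R_jf$ of order at most $r+1$, at each point of a neighbourhood of $K$. The equivalence of moments and Sobolev's inequality give
\begin{equation}\label{eq.fixedf}
\bigl\|\|Rf\|_{r,K}\bigr\|_{L^p}\le C_p\lambda'\|f\|_{r',K'}
\end{equation}
for some $(r',K')$.

It remains to take the supremum over $f$ inside the norm. Choose $\chi,\tilde\chi\in C_c^\infty(\cD)$ with $\chi=1$ near $K'$ and $\tilde\chi=1$ on $K'':={\rm supp}\,\chi$. A Fourier expansion on a large cube gives $\chi f=\sum_{\nu\in{\mathbb Z}^n}c_\nu(f)\tilde\chi e_\nu$, where $e_\nu$ are the exponentials. With $r''=r'+n+1$, we have $|c_\nu(f)|\le C(1+|\nu|)^{-r''}\|f\|_{r'',K''}$. By \eqref{eq.fixedf} and separability, almost surely $\|R((1-\chi)f)\|_{r,K}=0$ for all $f$. Thus
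\[
\|Rf\|_{r,K}\le C\|f\|_{r'',K''}\sum_\nu(1+|\nu|)^{-r''}\|R(\tilde\chi e_\nu)\|_{r,K}.
\]
By \eqref{eq.fixedf}, the last series has $L^p$-norm at most $C_p\lambda'$.
\end{proof}

\subsection{A discrete sewing lemma}

For a family of random operators $(W_{s,t})$ and integers $s<u<t$, set
\[
\partial W_{s,u,t}=W_{s,t}-W_{s,u}\cT_{t-u}-\cT_{u-s}W_{u,t}.
\]
Chen's relation says that $\partial U^k_{s,u,t}=\sum_{l=1}^{k-1}U^l_{s,u}U^{k-l}_{u,t}$ for $k\ge1$. In the next lemma, the estimates on $[s,t]$ use the hypotheses only on its subintervals.

\begin{lemma}\label{lem.sew}
Suppose that $W_{s,t}$ is $k$-local on $[s,t]$, that $W_{j,j+1}=\cO(1)$, and that $\partial W_{s,u,t}=\cO(L^{\rho+})$ for some $\rho\ge0$. Then
\begin{align*}
&{\rm (i)}\ \ W_{s,t}-\Pi W_{s,t}\Pi=\cO(L^{\rho+}),
&&{\rm (ii)}\ \ W_{s,t}=\cO(L^{(\rho\vee1)+}),\\
&{\rm (iii)}\ \ W_{s,t}-\E W_{s,t}=\cO(L^{(\rho\vee\frac12)+}),
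&&{\rm (iv)}\ \ \E_sW_{s,t}-\E W_{s,t}=\cO(L^{(\rho\vee H)+}).
\end{align*}
\end{lemma}

\begin{proof}
Starting from $[s,t]$, split each interval $I=[u,v]$ of length at least two at $u'=\lfloor(u+v)/2\rfloor$, and put $R_I=\partial W_{u,u',v}$. For an interval of length one, put $R_I=W_{u,v}$. By induction,
\[
W_{s,t}=\sum_{I=[u,v]}\cT_{u-s}R_I\cT_{t-v},\qquad
\Pi W_{s,t}\Pi=\sum_I\Pi R_I\Pi,
\]
where the sums run over all intervals so obtained. There are at most $2+\log_2L$ generations. Each consists of $J$ intervals with disjoint interiors and lengths in some range $[\ell,2\ell]$, where $J\ell\le L$. For these intervals $R_I=\cO(\ell^{\rho+})$.

By \eqref{eq.gap},
\[
\cT_{u-s}R_I\cT_{t-v}-\Pi R_I\Pi=\cO\bigl(\{(1+u-s)^{-3}+(1+t-v)^{-3}\}\,\ell^{\rho+}\bigr).
\]
Within one generation the left endpoints are distinct integers, and so are the right endpoints. Summation gives (i).

By the triangle inequality, one generation contributes $\cO(J\ell^{\rho+})$ to $\Pi W_{s,t}\Pi$. By Lemma \ref{lem.oporth}, its centred contribution is $\cO(J^{1/2}\ell^{\rho+})$, and the conditional expectation of the latter is $\cO(J^H\ell^{\rho+})$. Since $J^\theta\ell^\rho\le L^{\rho\vee\theta}$, these bounds and (i) imply (ii)--(iv).
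\end{proof}

\subsection{Growth of the Taylor coefficients}

When $H>1/4$ we shall compare $U^k$ with the corresponding coefficient of the limit equation. Let $B^w_{s,t}$ be the iterated integral of $(B^0,B)$ along a word $w$, put $\bar G_0=\mu\bar V_0$ and $\bar G_i=\bar V_i$ for $i\ge1$, and set
\[
\bar U^k_{s,t}=\sum_{\|w\|=k}B^w_{s,t}\,\bar G_{w_1}\cdots\bar G_{w_l},\qquad k\ge1.
\]
These operators are $k$-local and satisfy \eqref{eq.odd}. They are unchanged by multiplication with $\cT_r$ on either side, so $\partial\bar U^k_{s,u,t}=\sum_{l=1}^{k-1}\bar U^l_{s,u}\bar U^{k-l}_{u,t}$.

\begin{proposition}\label{prop.growth}
Let $\beta\in[\beta_0,1/2]$. The following hold uniformly over all $\mu$ and $s<t$ with $\mu L\le L^{2\beta}$.
\begin{enumerate}
\item[{\rm (1)}] $U^k_{s,t}=\cO(L^{k\beta+})$ for $k\ge0$. In particular, $\Uo^k_{s,t}=\cO(L^{k\beta_0+})$.
\item[{\rm (2)}] $U^k_{s,t}-\Uo^k_{s,t}=\cO(\mu L^{1+(k-2)\beta+})$ for $k\ge2$.
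\item[{\rm (3)}] If $\beta=H>1/4$, then $U^k_{s,t}-\bar U^k_{s,t}=\cO(L^{\frac12+(k-2)H+})$ for $k\ge1$.
\end{enumerate}
\end{proposition}

\begin{proof}
The condition $\mu L\le L^{2\beta}$ is inherited by subintervals. We prove each statement by induction on $k$.

(1) The cases $k=0,1$ follow from \eqref{eq.gap} and \eqref{eq.U1}. For $k\ge2$, the induction hypothesis allows us to apply Lemma \ref{lem.sew} with $\rho=k\beta\ge k/4$. For $k=2$, (iii) bounds the centred part, while (i) and \eqref{eq.mean} bound the mean. For $k=3$, use (iii) and \eqref{eq.odd}. For $k\ge4$, use (ii).

(2) The case $k=2$ is \eqref{eq.U2mu}. For $k\ge3$ and $\mu>0$, put $W=\mu^{-1}(U^k-\Uo^k)$. Since $U^k_{j,j+1}$ is a polynomial in $\mu$ which is $\cO(1)$ on $[0,1]$, its coefficients are $\cO(1)$. Thus $W_{j,j+1}=\cO(1)$. Moreover,
\[
\mu\,\partial W_{s,u,t}=\sum_{l=1}^{k-1}\bigl\{(U^l-\Uo^l)_{s,u}U^{k-l}_{u,t}+\Uo^l_{s,u}(U^{k-l}-\Uo^{k-l})_{u,t}\bigr\}=\cO(\mu L^{1+(k-2)\beta+}).
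\]
Now apply Lemma \ref{lem.sew} (ii).

(3) By scaling, $\bar U^k_{s,t}=\cO(L^{kH})$. Put $\Delta^k=U^k-\bar U^k$. The case $k=1$ follows from \eqref{eq.U1}, since $H<1/2$. For $k\ge2$ we have
\[
\partial\Delta^k_{s,u,t}=\sum_{l=1}^{k-1}\bigl\{\Delta^l_{s,u}U^{k-l}_{u,t}+\bar U^l_{s,u}\Delta^{k-l}_{u,t}\bigr\}=\cO(L^{\rho+}),\qquad \rho=\tfrac12+(k-2)H.
\]
Since $\E\bar U^2_{s,t}=\frac12L^{2H}\sum_i\bar V_i^2+\mu L\bar V_0$, formula \eqref{eq.mean} says that $\E[\Pi\Delta^2_{s,t}\Pi]=\cO(1)$. Hence (i) and (iii) settle $k=2$. For $k=3$ we use (iii) and $\E\Delta^3=0$. For $k\ge4$ we have $\rho\ge2H+1/2>1$, and (ii) applies.
\end{proof}

When $H<1/4$, the second and fourth coefficients produce the diffusion. Let $\xi^k_{s,t}=\Pi\Uo^k_{s,t}\Phi$. For $s=0$, its restriction to $M$ is the function used in \eqref{def.ab}.

\begin{proposition}\label{prop.low}
Let $H<1/4$. Then
\begin{equation}\label{eq.low1}
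\Uo^1_{s,t}=\cO(L^H),\qquad \Uo^3_{s,t}=\cO(L^{\frac12+H+}),\qquad \E_s\Uo^2_{s,t}=\cO(L^{2H+}).
\end{equation}
There are smooth functions $a,b$ on $\cD$ such that, when $L$ is a power of $2$,
\begin{equation}\label{eq.low2}
\E_s[\xi^2_{s,t}\otimes\xi^2_{s,t}]=La+\cO(L^{\frac34+H+}),\qquad
\E_s\xi^4_{s,t}=Lb+\cO(L^{\frac34+H+}).
\end{equation}
The restriction of $\cL_0f$ to $M$ depends only on the restriction of $f$ to $M$.
\end{proposition}

\begin{proof}
The first bound is \eqref{eq.U1}, and $\Uo^2=\cO(L^{\frac12+})$ by Proposition \ref{prop.growth} (1). Hence $\partial\Uo^3=\cO(L^{\frac12+H+})$, and the second bound follows from Lemma \ref{lem.sew} (iii) and \eqref{eq.odd}. Since $\partial\Uo^2=\cO(L^{2H})$, the third follows from Lemma \ref{lem.sew} (i), (iv) and \eqref{eq.mean}.

Let $W=\Pi\Uo^4\Pi$. Then
\[
\partial W_{s,u,t}=W_{s,t}-W_{s,u}-W_{u,t}
=\Pi\bigl(\Uo^1_{s,u}\Uo^3_{u,t}+\Uo^3_{s,u}\Uo^1_{u,t}+\Uo^2_{s,u}\Uo^2_{u,t}\bigr)\Pi .
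\]
As $\Uo^2_{s,u}$ is $\cF_u$-measurable, \eqref{eq.low1} implies
\begin{equation}\label{eq.low3}
\partial W_{s,u,t}=\cO(L^{1+}),\qquad \E_u\partial W_{s,u,t}=\cO(L^{\frac12+2H+}).
\end{equation}
The mean of $W_{s,t}$ depends only on $L$. Thus $\E W_{0,2L}-2\E W_{0,L}=\cO(L^{\frac12+2H+})$. Since $1/2+2H<1$, summing a geometric series gives an operator $\cL'=\Pi\cL'\Pi$ with $\E W_{s,t}=L\cL'+\cO(L^{\frac12+2H+})$ along the powers of $2$.

Now decompose $W_{s,t}$ as in the proof of Lemma \ref{lem.sew}, and consider the contribution of the generation of length $\ell$ to $\E_sW_{s,t}-\E W_{s,t}$. It is $\cO((L/\ell)^H\ell^{1+})$ by Lemma \ref{lem.oporth} and the first bound in \eqref{eq.low3}. It is also $\cO((L/\ell)\ell^{\frac12+2H+})$ by the second bound. Use the former estimate for $\ell\le\sqrt L$ and the latter for $\ell>\sqrt L$. We obtain
\begin{equation}\label{eq.low4}
\E_sW_{s,t}=L\cL'+\cO(L^{\frac34+H+}).
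\end{equation}

The $\xi^k_{s,t}$ are the Taylor coefficients of $\Phi\circ\psi^\delta_{s,t}\circ\Phi$ for $\mu=0$, and $W_{s,t}f$ is the fourth Taylor coefficient of $f$ composed with this map. By the chain rule,
\[
W_{s,t}f=Df(\Phi)\xi^4_{s,t}+\tfrac12D^2f(\Phi)(\xi^2_{s,t},\xi^2_{s,t})+\cO(L^{\frac12+2H+}).
\]
Indeed, the other terms are multilinear in $(\xi^1,\xi^3)$, $(\xi^1,\xi^1,\xi^2)$ or $(\xi^1,\xi^1,\xi^1,\xi^1)$, and \eqref{eq.low1} applies. Inserting linear and then quadratic $f$ into \eqref{eq.low4} proves \eqref{eq.low2}. For general $f$ we then get $\cL'f=\cL_0f$ on $M$. The last assertion follows from $\cL'=\cL'\Pi$.
\end{proof}

\section{Limit of the slow-fast system}\label{sec.limit}

We return to $\delta=\ve^\beta$ and $\mu=\ve^{1-2\beta}$, and write $\psi$ for $\psi^\delta$. Fix $\kappa\in(0,1/2]$ and an integer $N\ge8/\kappa$. From now on, $L$ is the power of $2$ for which
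\[
\ve^\kappa\le h:=\ve L<2\ve^\kappa .
\]
We divide time into $J=\lceil T/h\rceil$ blocks, of length $h$ in slow time and $L$ in fast time. For small $\ve$ we have $h\le1$, so Proposition \ref{prop.growth} applies to all intervals of length at most $L$. Note that $\delta L^\beta=h^\beta$ and $\delta^2\mu=\ve$.

We write $\xi\prec\lambda$, or $\xi=O_\prec(\lambda)$, if ${\mathbb P}(|\xi|>\ve^{-\eta}\lambda)=O(\ve^p)$ for all $\eta,p>0$. An undefined quantity counts as infinite. Such estimates are always meant for the supremum over the indicated points and times in $[0,JL]$. By Markov's inequality and a union bound, $\cN_j\prec1$. In the same way, each operator bound $\cO((t-s)^{\rho+})$ above gives the bound $\prec L^\rho$ for every fixed test function and seminorm, over all integer intervals of length at most $L$.

\subsection{Expansion on a block}

\begin{proposition}\label{prop.block}
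Let $K\subset\cD$ be compact. Uniformly in $z\in K$ and in integers $s\le t\le s+L$,
\begin{equation}\label{eq.block}
\Phi(\psi_{s,t}(z))=\Phi(z)+\sum_{k=1}^N\delta^kU^k_{s,t}\Phi(z)+O_\prec(\ve).
\end{equation}
Moreover, $\psi_{s,t}(z)-\phi_{t-s}(z)\prec h^\beta$, and here $t$ may be any real number in $[s,s+L]$.
\end{proposition}

\begin{proof}
Let $K_1\subset\cD$ be a compact neighbourhood of the closure of $\bigcup_t\phi_t(K)$, and let $K_1'$ be the set which Lemma \ref{lem.step} assigns to it. Fix a small $\eta>0$. Outside an event of probability $O(\ve^p)$ for every $p$, we have
\[
\cN_j\le\ve^{-\eta},\qquad \|U^k_{j,t}f\|_{N+1,K_1'}\le\ve^{-\eta}L^{k\beta}
\]
for $f\in\{\iota,\Phi\}$, $k\le N$ and $j\le t\le j+L$. We work on the event where these bounds hold.

Put $\mathbf U_{j,t}=\sum_{k=0}^N\delta^kU^k_{j,t}$ and $z_j=\psi_{s,j}(z)$. Suppose that $z_j\in K_1$ for $s\le j<t$. Then $z_t$ exists by Lemma \ref{lem.step}, and
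\[
f(z_t)-\mathbf U_{s,t}f(z)=\sum_{j=s}^{t-1}\{\mathbf U_{j+1,t}f(z_{j+1})-\mathbf U_{j,t}f(z_j)\}.
\]
Write $g_k=U^k_{j+1,t}f$. By \eqref{eq.chen}, the $j$th summand equals
\[
\sum_{k=0}^N\delta^k\Bigl\{g_k(\psi_{j,j+1}(z_j))-\sum_{l=0}^{N-k}\delta^lU^l_{j,j+1}g_k(z_j)\Bigr\}.
\]
By Taylor's theorem and Lemma \ref{lem.step}, the expression in braces is at most $C(\delta\cN_j)^{N-k+1}\|g_k\|_{N+1,K_1'}$ in modulus. Since $L\le\ve^{-1}$ and $N\beta\kappa\ge2$, we get
\[
|f(z_t)-\mathbf U_{s,t}f(z)|\le C\ve^{-(N+2)\eta}L\,\delta^{N+1}L^{N\beta}\le C\ve^{-(N+2)\eta}Lh^{N\beta}\le C\ve^{1-(N+2)\eta}.
\]
With $f=\iota$ this gives $|z_t-\phi_{t-s}(z)|\le C\ve^{-(N+2)\eta}h^\beta$. For small $\eta$ and $\ve$ it follows that $z_t\in K_1$. By induction on $t$, both estimates hold up to $t=s+L$. The choice $f=\Phi$ gives \eqref{eq.block}. Non-integer times are covered by the bound
\begin{equation}\label{eq.unit}
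|\psi_{j,t}(z')-\phi_{t-j}(z')|\le C\delta\cN_j,\qquad z'\in K_1,\quad j\le t\le j+1,
\end{equation}
which is part of Lemma \ref{lem.step}.
\end{proof}

Let $K\subset\cD$ be a compact set with $z_*$ in its interior. Put $z_t=Z^\ve_{\ve t}$ and $x_t=\Phi(z_t)$. Let $\tau$ be the first $j<J$ for which $z_{jL}$ is undefined or lies outside $K$, and let $\tau=J$ if there is no such $j$. Then $\tau$ is a stopping time for $\{\cF_{jL}\}$, and $\tau\ge1$ for small $\ve$.

\begin{lemma}\label{lem.normal}
Uniformly in real $t\in[0,\tau L]$,
\[
\hat Z^\ve_{\ve t}-x_t\prec\delta,\qquad x_t-x_{\lfloor t\rfloor}\prec\delta,\qquad x_t-x_{L\lfloor t/L\rfloor}\prec h^\beta .
\]
Moreover, $z_{jL}-x_{jL}\prec\delta$ for $1\le j\le\tau$.
\end{lemma}

\begin{proof}
By Proposition \ref{prop.block} we may assume that $z_t\in K_1$ on $[0,\tau L]$. Since $\Phi\circ\phi_r=\Phi$, the second and third estimates follow from \eqref{eq.unit} and Proposition \ref{prop.block}.

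Put $g_r=\phi_r-\Phi$, so that $g_r\circ\phi_u=g_{r+u}$. Let $0=t_0<\dots<t_l=t$ consist of $t$ and the integers below it. Then
\[
\hat Z^\ve_{\ve t}-x_t=g_0(z_t)-g_t(z_0)
=\sum_{i=1}^l\bigl\{g_{t-t_i}(z_{t_i})-g_{t-t_i}(\phi_{t_i-t_{i-1}}(z_{t_{i-1}}))\bigr\}.
\]
By Lemma \ref{lem.flow} and \eqref{eq.unit}, the $i$th term is at most $Ce^{-c(t-t_i)}\delta\max_j\cN_j$ in modulus. This proves the first estimate. The last one follows because $|g_{jL}(z_0)|\le Ce^{-cL}$ for $j\ge1$.
\end{proof}

\subsection{Passage to the limit}

For case (3) we need the following special case of the diffusion approximation theorem \cite[Chapter 7, Theorem 4.1]{ek}.

\begin{proposition}\label{prop.EK}
Let $a'$ and $b'$ be a compactly supported smooth diffusion matrix and drift on $\R^n$. For each $h$, let $(y_j)$ be adapted to a filtration $\{\mathcal G_j\}$, and put $d_j=y_{j+1}-y_j$. Suppose that $y_0\to x_*$ in probability as $h\to0$ and that, for every $T'>0$,
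\[
\sum_{j\le T'/h}\E\Bigl[\bigl|\E[d_j|\mathcal G_j]-hb'(y_j)\bigr|+\bigl|\E[d_j\otimes d_j|\mathcal G_j]-ha'(y_j)\bigr|+|d_j|^4\Bigr]\to0 .
\]
Then $t\mapsto y_{\lfloor t/h\rfloor}$ converges in law in the Skorokhod space to the diffusion with coefficients $(a',b')$ started at $x_*$.
\end{proposition}

\begin{proof}[Proof of Theorem \ref{thm.main}]
We first localize. Given $\eta_0>0$, choose a compact $K_0\subset M$ in which $X$ stays during $[0,T]$ with probability at least $1-\eta_0$. Let $K_0^+\subset\cD$ be a compact neighbourhood of $K_0$. In the definition of $\tau$, take for $K$ a compact neighbourhood of $K_0^+\cup\{z_*\}$. By the last estimate of Lemma \ref{lem.normal},
\begin{equation}\label{eq.exit}
{\mathbb P}(\tau<J,\ x_{\tau L}\in K_0^+)\to0 .
\end{equation}
Fix $\zeta\in C_c^\infty(\cD)$ with $\zeta=1$ near $\Phi(K)$.

We also record a second form of the block expansion. By \eqref{eq.block}, \eqref{eq.U2mu} and Proposition \ref{prop.growth} (2), for $s=jL$ with $j<\tau$ and integers $t\in[s,s+L]$,
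\begin{equation}\label{eq.block2}
x_t=x_s+\sum_{k=1}^N\delta^k\Uo^k_{s,t}\Phi(z_s)+\ve(t-s)PV_0(x_s)+O_\prec(h^{1+\beta}).
\end{equation}

\medskip\noindent
{\it Cases (1) and (2).} In the limit equation replace each $PV_i$ by the compactly supported vector field $\zeta\cdot(PV_i)\circ\Phi$ on $\R^n$. Let $\chi_{s,t}$ be the flow of the resulting equation from time $\ve s$ to time $\ve t$. The Lipschitz constants of these maps, for $0\le\ve s\le\ve t\le T+1$, are bounded by a finite random variable $\Lambda$ independent of $\ve$. As long as $X$ stays in $K_0$, we have $\chi_{0,t}(x_*)=X_{\ve t}$. We claim that, for $s$ and $t$ as in \eqref{eq.block2},
\begin{equation}\label{eq.local}
x_t-\chi_{s,t}(x_s)\prec\lambda,\qquad
\lambda:=\begin{cases}\ve^{2H-1/2}&\text{in case (1),}\\ h^{1+\beta}&\text{in case (2).}\end{cases}
\end{equation}

In case (1), the new vector fields are tangent to $M$, and their compositions agree with those of the $\bar V_i$ at points of $\Phi(K)$. In the step-$N$ Euler approximation of $\chi_{s,t}$, the remainder and the words of weight larger than $N$ are $\prec h^{N/4}\le C\ve^2$. Therefore
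\[
\chi_{s,t}(x_s)=x_s+\sum_{k=1}^N\delta^k\bar U^k_{s,t}\Phi(z_s)+O_\prec(\ve).
\]
Subtract this from \eqref{eq.block}. By Proposition \ref{prop.growth} (3), the $k$th terms differ by
\[
O_\prec\bigl(\ve^{kH}L^{\frac12+(k-2)H}\bigr)=O_\prec\bigl(\ve^{2H-\frac12}h^{\frac12+(k-2)H}\bigr),
\]
which proves \eqref{eq.local}.

In case (2), take $\kappa=(\beta-\beta_0)/2$. By Proposition \ref{prop.growth} (1), each term of the sum in \eqref{eq.block2} is $\prec\ve^{\beta-\beta_0}\le h^2$. Since $\chi_{s,t}(x_s)=x_s+\ve(t-s)PV_0(x_s)+O(h^2)$, we again obtain \eqref{eq.local}.

For an integer $t\le\tau L$, let $0=t_0<\dots<t_l=t$ consist of $t$ and the multiples of $L$ below it. Then
\[
|x_t-\chi_{0,t}(x_0)|\le\sum_{i=1}^l\bigl|\chi_{t_i,t}(x_{t_i})-\chi_{t_i,t}(\chi_{t_{i-1},t_i}(x_{t_{i-1}}))\bigr|\le\Lambda\,O_\prec(\lambda/h).
\]
We have $x_0=x_*+O(\ve)$ and $\delta\le\lambda$, and $\chi_{0,t}(x_*)$ moves by $O_\prec(\delta)$ on unit intervals. Lemma \ref{lem.normal} therefore gives
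\[
\sup_{0\le t\le\tau L}\bigl(|x_t-\chi_{0,t}(x_*)|+|\hat Z^\ve_{\ve t}-\chi_{0,t}(x_*)|\bigr)\le(1+\Lambda)\,O_\prec(\lambda/h).
\]
In case (2), $\lambda/h=h^\beta$. In case (1) we may assume $r>0$ and choose $\kappa<2H-1/2-r$, so that $\lambda/h\le\ve^{r'}$ for some $r'>r$. By \eqref{eq.exit}, the probability that $X$ stays in $K_0$ while $\tau<J$ then tends to zero. Since $Jh\ge T$ and $\eta_0$ is arbitrary, (1) and (2) follow.

\medskip\noindent
{\it Case (3).} Take $\kappa=(1/4-H)/2$, so that $\delta\le\ve^{1/4-H}\le h^2$. Consider \eqref{eq.block2} with $1\le j<\tau$ and $t=s+L$. The Lipschitz constant of $\delta^k\Uo^k_{s,t}\Phi$ on a compact set is $\prec1$, and $z_s-x_s\prec\delta$. We may thus replace $\Uo^k_{s,t}\Phi(z_s)$ by $\xi^k_{s,t}(x_s)$. By \eqref{eq.low1}, the terms with $k=1,3$ are $\prec\ve^{1/4-H}$. By Proposition \ref{prop.growth} (1), those with $k\ge5$ are $\prec h^{5/4}$. Hence
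\[
x_{(j+1)L}=x_{jL}+\Xi_j(x_{jL})+r_j,\qquad r_j\prec h^{5/4},
\]
where $\Xi_j$ is the random vector field on $\R^n$ given by
\[
\Xi_j=\zeta\cdot\bigl\{\ve^{1/2}\xi^2_{jL,(j+1)L}+\ve\,\xi^4_{jL,(j+1)L}+h\,(PV_0)\circ\Phi\bigr\}.
\]

Put $a'=\zeta^2a$ and $b'=\zeta\{b+(PV_0)\circ\Phi\}$. Propositions \ref{prop.growth} (1) and \ref{prop.low} show that, for every $\eta>0$,
\begin{equation}\label{eq.mom}
\Xi_j=\cO(h^{\frac12-\eta}),\qquad
\E_{jL}\Xi_j=hb'+\cO(h^{2-\eta}),\qquad
\E_{jL}[\Xi_j\otimes\Xi_j]=ha'+\cO(h^{\frac32-\eta}).
\end{equation}
These are bounds on suprema over $\R^n$, so they may be evaluated at any $\cF_{jL}$-measurable point.

Let $y_0=y_1=x_L$ if $x_L$ is defined, and let $y_0=y_1=x_*$ otherwise. For $j\ge1$, let $r_j'=r_j$ if $j<\tau$, $r_j$ is defined and $|r_j|\le h^{9/8}$. In all other cases let $r_j'=0$. Define
\[
y_{j+1}=y_j+\Xi_j(y_j)+r_j',\qquad j\ge1 .
\]
This sequence is adapted to $\mathcal G_j=\cF_{(j\vee1)L}$. With probability tending to one, $y_j=x_{jL}$ for all $1\le j\le\tau$. By Lemma \ref{lem.normal}, $y_0\to x_*$ in probability. By \eqref{eq.mom}, each summand with $j\ge1$ in Proposition \ref{prop.EK} is $O(h^{9/8})$, and the summand with $j=0$ is $O(h)$. Therefore $y_{\lfloor\cdot/h\rfloor}$ converges in law to the diffusion $X'$ with coefficients $(a',b')$.

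By uniqueness for the stopped martingale problem, $X'$ and $X$ can be coupled so as to agree on $[0,T]$ whenever $X$ stays in $K_0$. In particular, the probability that $y_j\in K_0^+$ for all $j<J$ has lower limit at least $1-\eta_0$. By \eqref{eq.exit}, so does ${\mathbb P}(\tau=J)$. On $\{\tau=J\}$, Lemma \ref{lem.normal} shows that $\sup_{t\le T}|\hat Z^\ve_t-y_{\lfloor t/h\rfloor}|\to0$ in probability. Since $\eta_0$ is arbitrary and the limit is continuous, $\hat Z^\ve$ converges to $X$ in law in $C([0,T],\R^n)$.
\end{proof}

\end{document}
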